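# Determining the dimensions of tori without twist, stability or reducibility assumptions by a Current Alignment Index method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Generalized Alignment Index (GALI) reads the dimension $s$ of an invariant torus from the first index that decays, as $1/t$. This criterion depends on the twist and on the motion normal to the torus, and it can fail even for integrable systems. We construct from the same deviation vectors a Current ALignment Index, CALI$_k$, which needs no assumption on either. On every analytic Diophantine torus we prove that CALI$_k$ tends to a positive constant for $k\le s$ and decays like a stretched exponential of time for $k>s$. Without a rate, the result holds on every $C^1$ quasiperiodic torus. In integrable systems a torus of thickness $r$ is resolved in a time polylogarithmic in $1/r$, where GALI can need a time $r^{-2}$.

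## 1 Introduction

Quasiperiodic motion organizes the phase space of Hamiltonian models in celestial mechanics, plasma confinement and lattice dynamics. It often involves fewer frequencies than there are degrees of freedom. A well-known example is given by the low-dimensional tori of Fermi–Pasta–Ulam (FPU) lattices, on which the energy stays in a few normal modes [1]. One would therefore like to obtain the number of frequencies from a single orbit.

Among methods based on deviation vectors, the standard tool for this purpose is GALI [2]. Christodoulidi and Bountis [3] and Skokos, Bountis and Antonopoulos [4] derived its behavior on an $s$-dimensional torus: GALI$_k$ stays constant for $k\le s$ and decays by a power law for $k>s$. Later work treated periodic orbits [5] and their neighborhoods [6], and this law has remained the criterion for the dimension [7]. Its derivation assumes that deviations grow linearly in exactly $s$ directions and stay bounded in the others. Frequency methods [8, 9] take a different route. They use the orbit alone and look for the integer relations among its frequencies.

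In the present paper we remove all assumptions on the linearized dynamics. The twist may be degenerate, and the normal directions may be elliptic, parabolic, hyperbolic, resonant with the torus frequencies, or not reducible to constant coefficients. We show that the new index:

1. returns the dimension and the tangent space of every analytic Diophantine torus, with a stretched exponential error in place of $1/t$ (Theorem 1);
2. returns the dimension of every $C^1$ quasiperiodic torus, and tends to zero for $k\ge2$ on chaotic orbits (Theorem 2);
3. can resolve thin tori exponentially earlier than GALI (Theorem 3).

To our knowledge, no index built from deviation vectors has previously been shown to have these properties.

Several ingredients are borrowed. Cosine-power windows come from Laskar's frequency analysis [8], and the fast convergence of weighted averages on tori is due to Das and Yorke [10] and Tong and Li [11]. Averaging one-forms along an orbit goes back to Schwartzman [12]. The new step is to apply such averages to deviation vectors, and to prove that a penalty on their divergence isolates the tangent directions whatever the other directions do.

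In Sect. 2.1 we recall the GALI law and show how it can fail. The new index is defined in Sect. 2.2, and its behavior is derived in Sects. 2.3 and 2.4. Section 3 treats thin tori and FPU lattices, and Sect. 4 collects our conclusions.

## 2 The CALI method

### 2.1 Definition and behavior of GALI

Let $H$ be a $C^2$ Hamiltonian with $N$ degrees of freedom on an open subset of $\mathbb R^d$, $d=2N$. We denote its vector field by $X$ and its flow by $\phi^t$. The deviation vectors of an orbit $x(t)$ are the solutions of

$$\dot w=M(x(t))\,w,\qquad M=DX. \tag{1}$$

They form a real vector space $W$ of dimension $d$.

An orbit lies on an *$s$-dimensional torus* if $x(t)=u(\theta(t))$ with $\theta(t)=\theta_0+\omega t$. Here $u$ is an embedding of $\mathbb T^s=\mathbb R^s/2\pi\mathbb Z^s$, and the components of $\omega$ are rationally independent. For $\eta\in\mathbb R^s$ we write $\partial_\eta u=\sum_j\eta_j\partial_ju$. The functions

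$$w_\eta(t)=\partial_\eta u(\theta(t))$$

solve (1), and we call them the *tangent solutions*. The measure $d\theta$ has total mass one.

GALI$_k$ is the volume spanned by $k$ deviation vectors after each has been normalized to unit length. The law of [3, 4] reads

$$\mathrm{GALI}_k(t)\sim\begin{cases}\text{constant},&2\le k\le s,\\ t^{-(k-s)},&s<k\le 2N-s,\\ t^{-2(k-N)},&2N-s<k\le 2N.\end{cases} \tag{2}$$

To see what it measures, consider

$$H=\sum_{j=1}^N\left(\Omega_jI_j+\tfrac12\kappa_jI_j^2\right),\qquad I_j=\tfrac12(q_j^2+p_j^2)=\tfrac12r_j^2. \tag{3}$$

In orthonormal frames rotating with the oscillators, the tangent map is a direct sum of $2\times2$ shears with off-diagonal entries $\kappa_jr_j^2t$. Let $s'$ of these entries be nonzero. Then $s'$ singular values are of order $t$, $s'$ are of order $1/t$, and the rest equal one.

Since the tangent map is polynomial in $t$, for generic vectors GALI$_k$ has the order of the product of the $k$ largest singular values divided by the $k$-th power of the largest. For $s'\ge1$ this gives (2) with $s'$ in place of $s$. However, $s$ is the rank over $\mathbb Q$ of the excited frequencies, so the criterion can fail in three ways:

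- If all $\kappa_j=0$, every GALI$_k$ is constant, whatever the value of $s$.
- If all $\kappa_jr_j\neq0$ and the frequencies are commensurate, GALI indicates dimension $N$ on a periodic orbit.
- If we add a degree of freedom at rest at a saddle, every GALI$_k$ decays exponentially on a quasiperiodic orbit.

In the first case the singular values of the tangent map are the same on all tori. A general criterion must therefore relate the deviation vectors to the orbit that carries them.

### 2.2 Definition and numerical computation of CALI

Fix a time $T>0$ and an integer $n\ge2$, and define the weighted average

$$\langle F\rangle=\int_{-T}^Tg(t)F(t)\,dt,\qquad g(t)=\frac1Z\cos^{2n}\frac{\pi t}{2T}, \tag{4}$$

where $Z=2T\,4^{-n}\binom{2n}{n}\ge 2T/(2n+1)$, so that $\langle1\rangle=1$. The *current* of $w\in W$ at the wave vector $a\in\mathbb R^d$ is

$$J_w(a)=\big\langle e^{ia\cdot x(t)}\,w(t)\big\rangle\in\mathbb C^d. \tag{5}$$

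Dot products are bilinear throughout. Up to a constant factor, $a\cdot J_w(a)$ is the Fourier transform of the divergence of the vector measure that $w$ deposits along the orbit.

The wave vectors are distributed in the cube $Q=[-1,1]^d$ according to a probability measure $\rho$. We allow two choices:

- **(L)** $\rho$ is the normalized Lebesgue measure.
- **(R)** $\rho$ gives equal weight to $m=8dm_0$ points drawn independently and uniformly from $Q$, where $m_0\ge1$ is an integer and $m\le e^{n/2}$.

On $W$ we define the quadratic forms

$$\mathcal G(w)=\langle|w|^2\rangle,\quad \mathcal C(w)=\int|J_w|^2d\rho,\quad \mathcal D(w)=\int|a\cdot J_w|^2d\rho,\quad \mathcal B=\mathcal G+e^{2n}\mathcal D. \tag{6}$$

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\mathcal C$ relative to $\mathcal B$. They lie in $[0,1]$, because $0\le\mathcal C\le\mathcal G\le\mathcal B$. We set

$$\mathrm{CALI}_k=(\lambda_1\cdots\lambda_k)^{1/2}. \tag{7}$$

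This is the largest volume spanned by the currents of $k$ deviation vectors that are orthonormal for $\mathcal B$. It does not depend on a choice of initial vectors.

With choice (R), one integrates a basis of $W$ and accumulates its Gram matrix and its currents. This adds $O(m_0N^3)$ operations per step, and the orbit need not be stored. Factor the matrix of $\mathcal B$ as $\mathbf R^{\mathrm T}\mathbf R$. Let the columns of $\mathbf A$ contain the real and imaginary parts of the currents, divided by $\sqrt m$. Then the $\lambda_j^{1/2}$ are the singular values of $\mathbf A\mathbf R^{-1}$. As for GALI [4], the index is a product of singular values.

We need one property of the window and one of the wave vectors.

*The window.* Leibniz's rule, applied to the $2n$ cosine factors, gives
$$|g^{(p)}|\le Z^{-1}(\pi n/T)^p\cos^{2n-p}(\pi t/2T).$$
For $1\le p\le n$ it follows that $\int (g^{(p)})^2/g\le(2n+1)(\pi n/T)^{2p}$. Integration by parts produces no boundary terms, so the Cauchy–Schwarz inequality yields

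$$|\langle F^{(p)}\rangle|\le 2\sqrt n\,\Big(\frac{\pi n}{T}\Big)^p\langle|F|^2\rangle^{1/2},\qquad 1\le p\le n. \tag{8}$$

*The wave vectors.* We claim that, for all $w\in W$,

$$\mathcal D(w)\le e^{-2n}\ \Longrightarrow\ |a\cdot J_w(a)|\le e^{-3n/4}\ \text{ on at least half of the volume of } Q. \tag{9}$$

For (L) this is Markov's inequality. For (R) it holds with probability at least $1-2^{-m_0}$, for each given orbit and each $(n,T)$. We prove this by a symmetry argument known from randomized linear algebra [13].

Write $\mathcal D_a(w)=|a\cdot J_w(a)|^2$. Draw independent uniform points $a_0,\dots,a_{8d}$ and put $S=\sum_i\mathcal D_{a_i}$. With $S^+$ the pseudoinverse, the numbers $l_i=\operatorname{tr}(S^+\mathcal D_{a_i})$ are nonnegative and identically distributed, and their sum is at most $d$. Hence $l_0>1/2$ has probability at most $2d/(8d+1)<1/4$. Moreover $\mathcal D_{a_0}\le l_0S$, so $l_0\le1/2$ implies $\mathcal D_{a_0}\le\sum_{i\ge1}\mathcal D_{a_i}$.

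Consequently the set $\{a\in Q:\mathcal D_a\le\sum_{i=1}^{8d}\mathcal D_{a_i}\}$ has a complement of expected relative volume below $1/4$. It fills at least half of $Q$ with probability at least $1/2$. Choice (R) contains $m_0$ independent blocks of $8d$ points. If one block succeeds, then $\mathcal D_a\le m\mathcal D$ on half of $Q$, and (9) follows from $m\le e^{n/2}$.

### 2.3 Behavior of CALI for regular orbits on Diophantine tori

In this subsection $H$ and $u$ are real analytic, and

$$|\mathbf k\cdot\omega|\ge\gamma|\mathbf k|^{-\tau},\qquad \mathbf k\in\mathbb Z^s\setminus\{0\}, \tag{10}$$

with $\gamma>0$, $\tau\ge0$ and $|\mathbf k|=\sum|k_j|$. We fix $\zeta>\tau+1$, take $T\ge n^\zeta$, and assume (9).

All estimates are for $n\ge n_0$. The positive constants $c,C,n_0$ may change from line to line, and depend only on $H,u,\gamma,\tau,\zeta$. We write
$$\varepsilon_n=\exp(-cn/\log n).$$

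Let $\xi^1,\dots,\xi^s$ be the rows of $(Du^{\mathrm T}Du)^{-1}Du^{\mathrm T}$, so that $\xi^j\cdot\partial_lu=\delta_{jl}$. Choose $\delta>0$ such that $u$, $Du$, $M\circ u$ and the $\xi^j$ are holomorphic and bounded for $|\operatorname{Im}\theta_j|<2\delta$. We denote by $\|\cdot\|_\delta$ the supremum over $|\operatorname{Im}\theta_j|<\delta$.

The limiting values are defined by two quadratic forms on $\mathbb R^s$:

$$\mathcal G_\infty(\eta)=\int|\partial_\eta u|^2d\theta,\qquad \mathcal C_\infty(\eta)=\int|\bar J_\eta|^2d\rho,\qquad \bar J_\eta(a)=\int e^{ia\cdot u}\,\partial_\eta u\,d\theta. \tag{11}$$

Let $\Lambda_1\ge\dots\ge\Lambda_s$ be the eigenvalues of $\mathcal C_\infty$ relative to $\mathcal G_\infty$, and put $\Lambda_j=0$ for $j>s$.

For $\eta\ne0$, the function $\bar J_\eta$ is the Fourier transform of a nonzero compactly supported vector measure. It is therefore entire and vanishes only on a null set. Hence $\Lambda_s>0$ for (L). The same holds almost surely for (R), because each new point almost surely lowers the dimension of the kernel of $\mathcal C_\infty$ until that kernel is trivial.

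**Step 1: tangent solutions escape the penalty.** For an affine function $\beta(t)$ and a holomorphic function $\varphi$ we have

$$\Big|\langle\beta(t)\varphi(\theta(t))\rangle-\beta(0)\!\int\!\varphi\,d\theta\Big|\le e^{-2n}\|\varphi\|_\delta\big(\langle|\beta|^2\rangle^{1/2}+|\dot\beta|\big). \tag{12}$$

Indeed, the Fourier coefficients of $\varphi$ are bounded by $e^{-\delta|\mathbf k|}\|\varphi\|_\delta$. The mode $\mathbf k=0$ gives the main term, since $g$ is even. The modes with $|\mathbf k|>3n/\delta$ contribute at most $Ce^{-5n/2}\|\varphi\|_\delta\langle|\beta|^2\rangle^{1/2}$.

For the remaining modes put $\nu=\mathbf k\cdot\omega$. Then $\beta e^{i\nu t}$ is the $n$-th derivative of $(i\nu)^{-n}\big(\beta-n\dot\beta/(i\nu)\big)e^{i\nu t}$. We apply (8) with $p=n$ and use $\pi n/(T|\nu|)\le Cn^{\tau+1-\zeta}\to0$. This proves (12).

Now $a\cdot\bar J_\eta(a)=-i\int\partial_\eta e^{ia\cdot u}d\theta=0$. Therefore (12) gives $\mathcal D(w_\eta)\le Ce^{-4n}|\eta|^2$, and

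$$|\mathcal G(w_\eta)-\mathcal G_\infty(\eta)|+|\mathcal C(w_\eta)-\mathcal C_\infty(\eta)|+e^{2n}\mathcal D(w_\eta)\le Ce^{-2n}|\eta|^2. \tag{13}$$

By the min–max principle, $\lambda_j\ge\Lambda_j-Ce^{-2n}$.

**Step 2: the penalty controls all analytic gradients.** Let $\mathcal K\subset\mathbb R^d$ be a compact set containing the orbit, and let $U$ be a complex neighborhood of $\mathcal K$. We show that there is $c_1>0$, depending only on $\mathcal K$ and $U$, such that

$$|\langle\nabla f(x(t))\cdot w(t)\rangle|\le e^{-c_1n/\log n}\,\sup_U|f| \tag{14}$$

for every $f$ holomorphic in $U$ and every $w$ with $\mathcal B(w)\le1$.

Put $F(a)=ia\cdot J_w(a)$. This is the average in (14) for $f=e^{ia\cdot x}$, and $|F(a)|\le|a|$. Choose $R\ge1$ with $|x|\le R$ on $\mathcal K$, and let $K=\lfloor n/(2\log n)\rfloor$. The polynomial
$$P(a)=\Big\langle i(a\cdot w)\sum_{l<K}\frac{(ia\cdot x)^l}{l!}\Big\rangle$$
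has degree at most $K$. For real $a$ it satisfies $|F(a)-P(a)|\le|a|\,(eR|a|/K)^K$.

We use the Remez inequality of Brudnyi and Ganzburg [14]. For a real polynomial of degree at most $K$, a convex body $V\subset\mathbb R^d$ and a subset $E\subset V$ of positive measure, it states that
$$\sup_V|P|\le\big(4d\,|V|/|E|\big)^K\sup_E|P|.$$
Chebyshev's inequality on lines through the origin also gives $|P(a)|\le(2|a|)^K\sup_Q|P|$ for $a\notin Q$. Both statements extend to complex coefficients, by taking the real part after multiplication by a phase.

Let $c_0=(16e^2d^{3/2}R)^{-1}$, and take $V=Q$ and $E$ from (9). For $|a|\le c_0K$ we obtain

$$\begin{aligned}|F(a)|&\le(16dc_0K)^K\Big[e^{-3n/4}+\sqrt d\,\big(eR\sqrt d/K\big)^K\Big]+c_0K(eRc_0)^K\\&\le e^{-n/4}+(\sqrt d+K)e^{-K}\le e^{-K/2},\end{aligned} \tag{15}$$

where we used $K^K\le e^{n/2}$.

To pass from plane waves to $f$ we use Ehrenpreis cutoffs [15]. Take $\delta_0>0$ such that the complex $4\delta_0$-neighborhood of $\mathcal K$ lies in $U$. Convolve the indicator of the real $2\delta_0$-neighborhood $K_1$ times with a fixed mollifier rescaled to radius $\delta_0/K_1$. The resulting function $\chi$ equals one near $\mathcal K$, is supported in the $3\delta_0$-neighborhood, and satisfies $|\partial^\alpha\chi|\le(CK_1)^{|\alpha|}$ for $|\alpha|\le K_1$.

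If $\sup_U|f|\le1$, Cauchy's estimates give a bound of the same form for $\chi f$. Integrating by parts, we get
$$|\widehat{\chi f}(a)|\le C\min\big\{1,(C_1K_1/|a|)^{K_1}\big\}$$
with $C_1$ independent of $K_1$. Choose $K_1=\lfloor c_0K/(eC_1)\rfloor$. By Fourier inversion,
$$\langle\nabla f\cdot w\rangle=(2\pi)^{-d}\int\widehat{\chi f}(a)F(a)\,da.$$
The region $|a|\le c_0K$ contributes at most $CK^de^{-K/2}$, by (15). Its complement contributes at most $CK^{d+1}e^{-K_1}$. This proves (14).

**Step 3: the normal part of the current is small.** Keep $\mathcal B(w)\le1$. For a covector field $\psi:\mathbb T^s\to\mathbb C^d$ write
$$\ell(\psi)=\langle\psi(\theta(t))\cdot w(t)\rangle.$$
We call $\psi$ *conormal* if $\psi\cdot\partial_ju=0$ for all $j$.

Let $\Pi(y)\in\mathbb T^s$ be the parameter of the point of the torus nearest to $y$. This map is analytic near the torus. It extends holomorphically to a bounded complex neighborhood $U$ on which $|\operatorname{Im}\Pi_j|<\delta$. For conormal $\psi$, the function
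$$f(y)=\psi(\Pi(y))\cdot\big(y-u(\Pi(y))\big)$$
satisfies $\nabla f\circ u=\psi$. Hence (14) gives

$$|\ell(\psi)|\le Ce^{-c_1n/\log n}\|\psi\|_\delta\qquad\text{for conormal }\psi. \tag{16}$$

**Step 4: the tangential part is nearly constant.** Define $L\psi=\partial_\omega\psi+(M\circ u)^{\mathrm T}\psi$. By (1),
$$\frac d{dt}(\psi\cdot w)=(L\psi)\cdot w,\qquad (L\psi)\cdot\partial_lu=\partial_\omega(\psi\cdot\partial_lu).$$

Take $\psi=e^{i\mathbf k\cdot\theta}\xi^j$ with $0<|\mathbf k|\le K_2=c_1n/(8\delta\log n)$, and put $\nu=\mathbf k\cdot\omega$. The second identity shows that
$$\tilde\psi=L^p\psi-(i\nu)^p\psi$$
is conormal for every $p$. This holds whatever the normal dynamics may be, and it is the reason why no hypothesis on that dynamics is needed.

Cauchy's estimates, applied in $p$ steps of width $\delta/p$, give $\|L^p\psi\|_\delta\le C(Cp)^pe^{2\delta K_2}$. We have $|\nu|\ge\gamma n^{-\tau}$, and the first identity allows us to bound $\ell(L^p\psi)$ by (8). For $1\le p\le n$ we thus find

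$$\begin{aligned}|\ell(\psi)|&\le|\nu|^{-p}\big(|\ell(L^p\psi)|+|\ell(\tilde\psi)|\big)\\&\le C\sqrt n\,\big(Cn^{\tau+1-\zeta}\big)^p+C\big(Cn^{\tau+1}\big)^pe^{2\delta K_2}e^{-c_1n/\log n}.\end{aligned}$$

Choose $p=\lfloor c_1n/(4(\tau+2)\log^2n)\rfloor$. The first term is at most $\varepsilon_n$, because $\zeta>\tau+1$. The second is at most $Ce^{-c_1n/(2\log n)}$. Therefore

$$|\ell(e^{i\mathbf k\cdot\theta}\xi^j)|\le\varepsilon_n,\qquad 0<|\mathbf k|\le K_2. \tag{17}$$

Define the linear map $\eta:W\to\mathbb R^s$ by $\eta_j(w)=\langle\xi^j\cdot w\rangle$. It sends $w_\eta$ to $\eta$, and $|\eta(w)|\le C\mathcal B(w)^{1/2}$.

Any field $\psi$ is the sum of a conormal field and $\sum_j(\psi\cdot\partial_ju)\xi^j$. We treat the conormal field by (16) and expand the coefficients $\psi\cdot\partial_ju$ in Fourier series. The modes with $0<|\mathbf k|\le K_2$ are controlled by (17), and the higher modes contribute at most $Ce^{-\delta K_2/2}\|\psi\|_\delta$. Only the constant mode remains. By homogeneity, for every $w\in W$,

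$$\Big|\langle\psi\cdot w\rangle-\int\psi\cdot\partial_{\eta(w)}u\,d\theta\Big|\le\varepsilon_n\|\psi\|_\delta\,\mathcal B(w)^{1/2}. \tag{18}$$

**Step 5: the eigenvalues and eigenvectors.** Let $\mathcal B(w)=1$, $\eta=\eta(w)$ and $v=w-w_\eta$. Applying (18) to $e^{ia\cdot u}$ times the coordinate vectors gives
$$\mathcal C(w)=\mathcal C_\infty(\eta)+O(\varepsilon_n).$$
Applying it to $\psi=\partial_\eta u$, and using (13), gives
$$0\le\mathcal G(v)=\mathcal G(w)-\mathcal G_\infty(\eta)+O(\varepsilon_n).$$
Hence $\mathcal G_\infty(\eta)\le1+O(\varepsilon_n)$.

For $j\le s+1$, restrict $w$ to the subspace on which $\eta(w)$ is $\mathcal G_\infty$-orthogonal to the first $j-1$ eigenvectors of $\mathcal C_\infty$. This subspace has codimension at most $j-1$, and on it $\mathcal C(w)\le\Lambda_j+O(\varepsilon_n)$. The min–max principle gives $\lambda_j\le\Lambda_j+O(\varepsilon_n)$. For $j>s+1$ the same bound follows from $\lambda_j\le\lambda_{s+1}$.

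Finally, suppose that $w$ is an eigenvector with eigenvalue $\lambda>0$. We use the same letters for the bilinear forms associated with (6). Since $\eta(v)=0$ and $\mathcal B(v)\le C$, estimate (18) shows that $\mathcal C(v)$ and $\mathcal G(w_\eta,v)$ are $O(\varepsilon_n)$. By (13), $e^{2n}\mathcal D(w_\eta,v)=O(e^{-n})$. Thus
$$\mathcal B(v)=\lambda^{-1}\mathcal C(w,v)-\mathcal B(w_\eta,v)=O(\varepsilon_n/\lambda).$$

We have proved the main result.

**Theorem 1.** *Let an orbit of an analytic Hamiltonian lie on an analytic $s$-dimensional torus whose frequencies satisfy (10), and let $\zeta>\tau+1$. There are $c>0$ and $n_0$ such that, for $n\ge n_0$ and $T\ge n^\zeta$,*

$$|\lambda_j-\Lambda_j|\le e^{-cn/\log n},\qquad j=1,\dots,2N, \tag{19}$$

*where $\Lambda_j>0$ for $j\le s$ and $\Lambda_j=0$ for $j>s$. Every eigenvector $w$ with $\mathcal B(w)=1$ and eigenvalue $\lambda>0$ satisfies $\langle|w-w_\eta|^2\rangle\le e^{-cn/\log n}/\lambda$ for some tangent solution $w_\eta$. These statements always hold for (L). For (R) they hold with probability at least $1-2^{-m_0}$ for each $(n,T)$.*

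In particular, take $n=\lfloor T^b\rfloor$ with $0<b<1/(\tau+1)$. Then the counterpart of (2) is

$$\mathrm{CALI}_k=\begin{cases}(\Lambda_1\cdots\Lambda_k)^{1/2}+O\big(e^{-cT^b/\log T}\big),&1\le k\le s,\\[2pt] O\big(e^{-c(k-s)T^b/\log T}\big),&s<k\le2N.\end{cases} \tag{20}$$

For almost every $\omega$, any $b<1/s$ is admissible. If $\tau$ is unknown, the choice $n=\lfloor\log^2T\rfloor$ works on all Diophantine tori and still gives decay faster than every power of $T$. The proof does not use the symplectic structure, so it applies to any analytic vector field.

### 2.4 Behavior of CALI for general tori and for chaotic orbits

We now assume only that $H\in C^2$. Let $\mu$ be an ergodic invariant probability measure with compact support. Consider an orbit in the support whose symmetric time averages of continuous functions converge to their $\mu$-averages. This is true for almost every orbit, and for every orbit on a torus. We let $n\to\infty$ with $T\ge n^2$, and in case (R) we keep the sample fixed.

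The window is even and decreases with $|t|$, so (4) is a convex combination of ordinary averages over symmetric intervals. The intervals of half-length at most $t_0$ have total weight at most $2t_0g(0)\to0$. Hence $\langle f(x(t))\rangle\to\int f\,d\mu$ for every continuous $f$.

Let $\mathcal I$ be the space of vector fields $Y\in L^2(\mu)$ such that $Y\circ\phi^t=D\phi^t\,Y$ almost everywhere, for each $t$. Its dimension is at most $d$. Indeed, by ergodicity a maximal pointwise independent family is independent almost everywhere. The coefficients of any other element in this family are invariant functions, and so are constant.

Put $\hat Y(a)=\int e^{ia\cdot y}Y\,d\mu$. Let $\mathcal S\subset\mathcal I$ consist of the fields with $a\cdot\hat Y(a)\equiv0$. Equivalently, $\int\nabla f\cdot Y\,d\mu=0$ for all $f\in C^1$. By the analyticity argument that follows (11), a field $Y\in\mathcal I$ belongs to $\mathcal S$ as soon as $a\cdot\hat Y(a)=0$ for $\rho$-almost every $a$. In case (R) this holds almost surely, since $m\ge d$.

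Take a sequence of solutions with $\mathcal B(w)\le1$. The functionals $\psi\mapsto\langle\psi(x(t))\cdot w(t)\rangle$ are bounded by $\langle|\psi|^2\rangle^{1/2}$. Along a subsequence they therefore converge to $\psi\mapsto\int\psi\cdot Y\,d\mu$, with $\|Y\|_{L^2(\mu)}\le1$.

To see that $Y\in\mathcal I$, fix $t_1$ and put $F(t)=\psi(x(t))\cdot w(t)$. For $|t'|\le|t_1|$ we have $|F(t+t')|\le C|w(t)|$. Therefore
$$|\langle F(\cdot+t_1)\rangle-\langle F\rangle|\le C|t_1|\int|\dot g|\,|w|\,dt\le C|t_1|\,n^{3/2}/T\to0.$$
In the limit, $\int(\psi\circ\phi^{t_1})\cdot D\phi^{t_1}Y\,d\mu=\int\psi\cdot Y\,d\mu$ for all continuous $\psi$. Since $\mu$ is invariant, this says that $Y\in\mathcal I$. Moreover $J_w\to\hat Y$ boundedly and $\mathcal D(w)\to0$, so $Y\in\mathcal S$.

Apply this to the first $j$ eigenvectors, along a sequence on which $\lambda_j\to\lambda>0$. Their limits span a $j$-dimensional subspace of $\mathcal S$ on which $\int|\hat Y|^2d\rho\ge\lambda\|Y\|^2$. Thus $\limsup\lambda_j$ is at most the $j$-th eigenvalue of the form $\int|\hat Y|^2d\rho$ on $\mathcal S$, and is zero for $j>\dim\mathcal S$. It remains to identify $\mathcal S$.

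*Tori.* Let $\mu$ be the invariant measure of a $C^1$ torus, and let $Y\in\mathcal S$. Test $Y$ with $\chi f$, where $f$ is a local $C^1$ function vanishing on the torus and $\chi$ is an arbitrary cutoff. We find that $\nabla f\cdot Y=0$ almost everywhere, so $Y\circ u=\partial_{\eta(\theta)}u$. Invariance and ergodicity make $\eta$ constant. Hence $\mathcal S$ consists of the fields $\partial_\eta u$, and $\limsup\lambda_j\le\Lambda_j$.

Conversely, for fixed $n$ the left side of (13) tends to zero as $T\to\infty$. We can choose $T_0(n)\ge n^2$ beyond which it is at most $|\eta|^2/n$. For $T\ge T_0(n)$ this gives $\liminf\lambda_j\ge\Lambda_j$.

*Chaotic orbits.* Suppose that $\nabla H\ne0$ on the support of $\mu$, and that exactly two Lyapunov exponents vanish. By Poincaré recurrence, any $Y\in\mathcal I$ lies almost everywhere in the Oseledets space of exponent zero. This space is a symplectic plane containing $X$. For $Y\in\mathcal S$, the function $\nabla H\cdot Y$ is invariant and has mean zero, so it vanishes. Thus $Y$ is skew-orthogonal to $X$ within that plane, and is a constant multiple of $X$. Hence $\dim\mathcal S\le1$.

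**Theorem 2.** *Let $H\in C^2$. The following statements hold for (L), and almost surely for a fixed sample (R).*

*(i) For an orbit on any $C^1$ torus of dimension $s$, there are times $T_0(n)$ such that $\lambda_j\to\Lambda_j$ as $n\to\infty$ with $T\ge T_0(n)$. Thus CALI$_k$ has a positive limit for $k\le s$ and tends to zero for $k>s$.*

*(ii) Let $\mu$ be a compactly supported ergodic measure with no equilibrium in its support and exactly two zero Lyapunov exponents. For $\mu$-almost every orbit and all $k\ge2$, CALI$_k\to0$ as $n\to\infty$ with $T\ge n^2$.*

The dependence of $T_0(n)$ on the torus cannot be removed, for this index or any other. Consider $H=\frac12\sum I_j^2$ with $N\ge2$ and all $I_j>0$. Let $R_T$ be any index that is continuous in the initial condition for each $T$, and that tends to zero whenever $s<N$.

The closed sets $\bigcap_{T\ge l}\{R_T\ge1/l\}$, $l=1,2,\dots$, contain no resonant point. They are nowhere dense, because resonant points are dense. Hence $\liminf R_T>0$ only on a meagre set, while the initial conditions with $s=N$ form a residual set. By Baire's theorem, the index has no plateau on some tori of full dimension. A single limit such as (20) therefore requires a restriction on the frequencies.

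## 3 Applications

We first consider thin tori. Orbits close to a stable periodic orbit are observed to follow its GALI law, and to leave that law later the closer they are [6].

Example (3) with $\kappa_j=1$ makes this delay quantitative. In the rotating frames, changing one amplitude from $0$ to $r$ multiplies the tangent map by a matrix within $r^2t$ of the identity. For $r^2t\ll1$, every GALI$_k$ then changes by a factor $1+O(r^2t)$. The extra dimension is thus invisible until $t\sim r^{-2}$.

To study CALI uniformly in $r$, take choice (L) and an integrable system in analytic Birkhoff coordinates. That is, let $\Psi$ be an analytic symplectic chart defined near $\{z\in\mathbb C^N:|z_j|\le r_0\}$, such that $H\circ\Psi=h(I)$ with $I_j=|z_j|^2/2$. The orbits are $z_j=r_je^{i\theta_j}$ with $\dot\theta=\nabla h(I)$.

Assume that $\nabla h(I)\in\mathbb R^N$ satisfies (10) on the chosen orbit. Then $s$ is the number of nonzero amplitudes, and we let $r$ be the smallest of them. The constants below depend only on $\Psi,h,\gamma,\tau,\zeta$.

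In this chart the solutions of (1) are
$$\delta z_j=e^{i\theta_j}\big(\alpha_j+i\beta_j(t)\big),\qquad \dot\alpha_j=0,\qquad \dot\beta_j=r_j\sum_l\frac{\partial^2h}{\partial I_j\partial I_l}\,r_l\alpha_l .$$
The form $\mathcal G$ is comparable to $|\alpha|^2+\langle|\beta|^2\rangle$.

Let $\mathbf e_j$ be the coordinate vectors of $\mathbb C^N$. Denote by $U_j(a)$ and $V_j(a)$ the means over $\mathbb T^N$ of $e^{ia\cdot\Psi}D\Psi[e^{i\theta_j}\mathbf e_j]$ and $e^{ia\cdot\Psi}D\Psi[ie^{i\theta_j}\mathbf e_j]$. By (12), for $T\ge n^\zeta$ and $a\in Q$,

$$J_w(a)=\sum_j\big(\alpha_jU_j(a)+\beta_j(0)V_j(a)\big)+O\big(e^{-2n}\mathcal G(w)^{1/2}\big). \tag{21}$$

Both means are smooth in the amplitudes. They vanish when $r_j=0$, because $\Psi$ and $D\Psi$ are then independent of $\theta_j$. In particular $|U_j|\le Cr_j$.

For the upper bound, let $\mathcal B(w)\le1$. Estimate (14) with $f=I_j\circ\Psi^{-1}$ gives $r_j|\alpha_j|\le\varepsilon_n$. Now impose the $s$ conditions $\beta_j(0)=0$ for $r_j>0$. Then (21) gives $\mathcal C(w)\le\varepsilon_n$, and so $\lambda_{s+1}\le\varepsilon_n$.

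For the lower bound, take $\alpha=0$, and $\beta_j=0$ whenever $r_j=0$. For $r_j>0$ we have $a\cdot V_j=0$, as in Step 1, so $\mathcal B(w)\le C|\beta|^2$. Write $V_j=r_j\Theta_j$. Then $\Theta_j$ is the Fourier transform of the compactly supported distribution
$$\psi\mapsto r_j^{-1}\int\psi(\Psi(z))\cdot D\Psi[ie^{i\theta_j}\mathbf e_j]\,d\theta,$$
which extends continuously to $r_j=0$. On the one-form $\operatorname{Im}(\bar z_l\,dz_l)$ this distribution takes the value $\delta_{jl}$.

The entire functions $\Theta_j$ are therefore linearly independent, for all amplitudes in the compact set $[0,r_0]^N$. Their Gram matrix in $L^2(Q)$ is continuous in the amplitudes, and hence uniformly positive. By (21), $\mathcal C(w)^{1/2}\ge(cr-Ce^{-2n})|\beta|$ on this $s$-dimensional space. We obtain the following result.

**Theorem 3.** *In this setting, for $n\ge n_0$ and $T\ge n^\zeta$,*

$$\lambda_s^{1/2}\ge cr-e^{-n},\qquad \lambda_{s+1}\le e^{-cn/\log n}, \tag{22}$$

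*with $c$ and $n_0$ independent of the amplitudes.*

For small $r$, exactly $s$ eigenvalues exceed $r^3$ as soon as $n/\log n\ge C\log(1/r)$. The dimension is therefore found at time $T=(\log(1/r))^{\zeta'}$, for any $\zeta'>\tau+1$, instead of $r^{-2}$.

We turn finally to the FPU $\beta$-lattice with fixed ends studied in [4],
$$H=\sum_{i=1}^N\frac{p_i^2}2+\sum_{i=0}^N\Big[\frac{(q_{i+1}-q_i)^2}2+\frac{\beta(q_{i+1}-q_i)^4}4\Big],\qquad q_0=q_{N+1}=0.$$
This Hamiltonian is a polynomial. Hence (20) holds on each of its analytic Diophantine tori, for any $N$ and $\beta$ and at any energy. Examples are the KAM tori whose existence at low energy was proved by Rink [16]. No twist determinant or normal frequency has to be checked.

This matters in the invariant subspace $q_i=q_{N+1-i}$, $p_i=p_{N+1-i}$ of the odd modes. If a torus in this subspace is transversally unstable, with a simple largest Lyapunov exponent, all GALI$_k$ decay exponentially, as they do on a chaotic orbit. Theorem 1 still returns the dimension of such a torus. For $s\ge2$, Theorem 2 separates it from the chaotic orbits considered there.

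## 4 Summary

The GALI law (2) determines the dimension of a torus only when that dimension equals the number of linearly growing directions. We have replaced it by the law (20) for an index built from the same deviation vectors. The new law holds on every analytic Diophantine torus, with no assumption on the twist or on the normal dynamics. It improves the separation between $k\le s$ and $k>s$ from a power of time to a stretched exponential, and it recovers the tangent space as well.

Without a rate, the dimension is obtained on every $C^1$ quasiperiodic torus, and no continuous index can cover all frequencies with a single limit in time. For thin Diophantine tori of integrable systems, the required time is polylogarithmic in the inverse thickness.

These results are theoretical, and we report no numerical experiments. The constants in Theorem 1 depend on the torus and have not been optimized. The weight $e^{2n}$ calls for a working precision that grows with $n$, especially near unstable tori. On chaotic orbits we prove decay without a rate, so we claim no gain over GALI for the rapid detection of chaos or of slow diffusion.
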